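\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\minlin}[1]{\textnormal{\textsc{Min-2-Lin}}(\ZZ_{#1})}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\bx}{box}

\title{Single-Exponential and Modulus-Independent\\ FPT-Approximation for Modular Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\minlin{m}$ one has to delete at most $k$ equations from a system of two-variable linear equations modulo $m$ so that the rest is consistent. Let $\omega(m)$ be the number of distinct primes dividing $m$. For each fixed $m$, Dabrowski, Jonsson, Ordyniak, Osipov and Wahlstr\"om gave an FPT-approximation with factor $2\omega(m)$, and later one with factor $\omega(m)$. We strengthen these results in two ways. First, factor $\omega(m)$ is attained deterministically in time $O^*(m^{O(k)})$, which is single-exponential for every fixed modulus. Second, the modulus need not be fixed: when its prime factorization is part of the input, factor $\omega(m)$ is attained in time $2^{O(k^4\log k)}$ times a polynomial in the number of equations and $\log m$. Both algorithms are exact for prime powers, so $\minlin{p^d}$ is fixed-parameter tractable in $k$ alone. We also show that attaining factor $\omega(m)$ in time $O^*(2^{o(k)})$, for any single $m\ge2$, would give subexponential algorithms for the gap version of \textsc{3-Sat}.
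\end{abstract}

\section{Introduction}

A linear system over $\ZZ_m$ can be solved in polynomial time, but an inconsistent one is hard to repair. The problem $\minlin{m}$ asks for an assignment that violates as few equations as possible, where each equation has at most two variables. The case $m=2$ already contains \textsc{Edge Bipartization}. The usual parameter is the number $k$ of violated equations.

Most of what is known is due to Dabrowski, Jonsson, Ordyniak, Osipov and Wahlstr\"om. They proved that the problem is fixed-parameter tractable over fields and W[1]-hard when $m$ has two distinct prime factors~\cite{soda}. Writing $\omega(m)$ for the number of distinct prime factors, the main theorem of~\cite{esa} gives an FPT-approximation with factor $2\omega(m)$ for every fixed $m$. The best earlier result is in their subsequent paper~\cite{opt}. It solves $\minlin{p^d}$ exactly, which lowers the factor to $\omega(m)$, and it shows that factor $\omega(m)-\eps$ would contradict the Exponential Time Hypothesis (ETH).

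This leaves the dependence on $k$ and on $m$. The algorithm of~\cite{opt} treats $m$ as a constant. It combines a covering step of success probability $2^{-O(k^2)}$ with a Boolean \textsc{MinCSP} solver based on flow augmentation. Alpay and Sar{\i}o\u{g}lu~\cite{as} consider restricted equations modulo $2^d$, with a further rank parameter in the exponent. For prime moduli, both a single-exponential algorithm~\cite{iwy} and a parameter dependence that is independent of the field~\cite{soda} are known. We obtain both kinds of bound for all moduli.

Throughout, $m\ge2$ is part of the input, in binary and together with its prime factorization. (For prime powers the factorization is computable in polynomial time.) The notation $O^*(\cdot)$ hides a polynomial in the number of equations and $\log m$. All hidden constants in the next two theorems are absolute.

\begin{theorem}\label{thm:single}
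$\minlin{m}$ has a deterministic factor-$\omega(m)$ approximation algorithm running in time $O^*(m^{O(k)})$. In particular, for every fixed prime power $p^d$, $\minlin{p^d}$ is solvable exactly in time $O^*(2^{O(k)})$.
\end{theorem}

\begin{theorem}\label{thm:uniform}
Let $d$ be the largest exponent in the factorization of $m$. Then $\minlin{m}$ has a deterministic factor-$\omega(m)$ approximation algorithm running in time
\[
O^*\bigl(\min\{(kd)^{O(k)},\ 2^{O(k^4\log k)}\}\bigr).
\]
In particular, $\minlin{p^d}$ is fixed-parameter tractable in $k$ when $p^d$ is given in binary.
\end{theorem}

The third result relates the exponent in Theorem~\ref{thm:single} to satisfiability.

\begin{theorem}\label{thm:hard}
Fix $m\ge2$ and suppose that $\minlin{m}$ has a factor-$\omega(m)$ approximation algorithm running in time $O^*(2^{o(k)})$. Then, for all $\eps,\eps'>0$, satisfiable 3-CNF formulas with $n$ clauses can be distinguished in time $O(2^{\eps' n})$ from those in which every assignment falsifies at least $\eps n$ clauses. If $m$ is a prime power, then \textnormal{\textsc{3-Sat}} itself can be decided in this time.
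\end{theorem}

In other words, such an algorithm is incompatible with Gap-ETH, and for prime powers with ETH. Theorems~\ref{thm:single} and~\ref{thm:uniform} are unconditional.

\subsection{FPT-approximation algorithm}

As in~\cite{esa}, the Chinese Remainder Theorem and iterative compression~\cite{rsv} lead to a system over $\ZZ_{p^d}$ in which all but $k+1$ equations are homogeneous. From there the algorithm has three parts.

The first part removes the coefficients. If an assignment $g$ satisfies $ax=by$, then the substitution $x=g(x)x'$, $y=g(y)y'$ turns this equation into a congruence $x'\equiv y'\pmod{p^j}$ for some $j$. We call such congruences \emph{flat}. For example, over $\ZZ_8$ the equation $x=2y$ with $g(x)=6$ and $g(y)=3$ becomes $x'\equiv y'\pmod 4$. The substitution retains only those assignments that are pointwise multiples of $g$. We therefore look for a \emph{guide}: an assignment that violates $O(k)$ homogeneous equations and divides an optimal assignment. Guides play the role that balanced subgraph covering plays in~\cite{opt}. We find them by local search, combined with branching in the style of important separators~\cite{marx}.

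The second part solves flat systems in which some values are prescribed. This is a multiway cut problem in which different edges see different numbers of base-$p$ digits. Let $\lambda$ be the size of a minimum cut for the first digit on which prescribed values disagree. We double a minimal set of edges so that the minimum cut doubles. The doubled edges then lie on a chain of cuts of size at most $2\lambda$. Dynamic programming along the chain fixes $O(\lambda)$ values per subproblem and lowers the standard measure $2k-\lambda$ of~\cite{cll} by $\lambda$. Hence only $O(k)$ values are fixed along any branch. Chains of minimum cuts are also the basis of treewidth reduction~\cite{mor} and of undirected flow augmentation~\cite{flow}.

To compute a guide we need the $p$-adic valuations of $O(k)$ variables. Trying all $(d+1)^{O(k)}$ possibilities suffices for Theorem~\ref{thm:single}. The third part avoids this enumeration by a cutting-plane procedure. It alternates between enlarging a box of allowed values and finding valid equations that exclude the current box. A $p$-adic version of Radon's argument shows that $O(k)$ rounds suffice, however large $d$ is.

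\subsection{Hardness result}

For prime powers, Theorem~\ref{thm:hard} is a routine reduction from \textsc{NAE-3-Sat}. For other moduli, we replace each equation by a gadget in which the different prime factors can share their deletions if the formula is satisfiable, and can hardly share any otherwise. The gadget follows the idea of \textsc{Split Min Cut}~\cite{opt}. Its analysis uses overlapping subformulas in the manner of~\cite{cck,dm}.

\section{Preliminaries}

\paragraph{Linear equations.}
A \emph{system} $S$ is a multiset of equations. We write every equation on two distinct variables, using zero coefficients and dummy variables if necessary. Thus $S$ is also a multigraph on its variable set $V(S)$, and a homogeneous equation has the form $ax=by$. The \emph{cost} of an assignment is the number of equations it violates, and $\Sol(S)$ is the set of assignments of cost zero. We write $\gamma\one_U$ for the assignment that equals $\gamma$ on $U$ and $0$ elsewhere.

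Until the end of Section~\ref{sec:algo}, $R=\ZZ_{p^d}$. The \emph{valuation} $v(a)$ of $a\in R$ is the largest $i\le d$ with $a\in p^iR$. We have $v(ab)=\min\{d,v(a)+v(b)\}$, and $a\in bR$ if and only if $v(a)\ge v(b)$.

\begin{lemma}\label{lem:select}
Let $H$ be homogeneous, let $\gamma,\eta\in\Sol(H)$, and let $U=\{x: v(\gamma(x))<v(\eta(x))\}$. Then $\gamma\one_U$ and $\eta\one_U$ belong to $\Sol(H)$.
\end{lemma}
\begin{proof}
For an equation $ax=by$, put $c=a\gamma(x)=b\gamma(y)$ and $c'=a\eta(x)=b\eta(y)$. If $c=c'=0$, then replacing values by zero keeps the equation satisfied. Otherwise each of $x\in U$ and $y\in U$ is equivalent to $v(c)<v(c')$.
\end{proof}

Consequently the \emph{join} $\gamma\one_U+\eta-\eta\one_U$ is a solution of $H$. Its value at $x$ depends only on $\gamma(x)$ and $\eta(x)$, and has the smaller of their valuations.

\paragraph{Graph theory.}
Let $\delta(X)$ be the set of edges leaving a vertex set $X$. An \emph{$(A,B)$-cut} is a set $X\supseteq A$ disjoint from $B$. Its size is $|\delta(X)|$, or the total capacity of $\delta(X)$ if capacities are given. The cut function is submodular. Hence minimum $(A,B)$-cuts are closed under union and intersection, and there is a unique largest one, computable in polynomial time.

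\paragraph{Parameterized approximation.}
Given $(S,k)$, a \emph{factor-$c$ approximation algorithm} either returns an assignment of cost at most $ck$ or correctly reports that there is none of cost at most $k$. We assume $k\le|S|$, and in asymptotic bounds $k$ is read as $\max\{k,2\}$. Put $\kappa=\min\{p^d,k+2\}$. To \emph{guess} an object means to branch over all listed candidates. A branch in which some operation is undefined is dropped. Several lemmas below make a promise about a deletion set $Z$; their algorithms do not receive $Z$.

\section{FPT-Approximation Algorithm}\label{sec:algo}

Section~\ref{sec:summary} states one lemma for each of the three parts and derives Theorems~\ref{thm:single} and~\ref{thm:uniform}. The lemmas are proved in Sections~\ref{sec:flat}--\ref{sec:levels}.

\subsection{Algorithm Summary}\label{sec:summary}

An equation $cx=cy$ is \emph{flat}, and its \emph{depth} is $j=d-v(c)$. It says that $x\equiv y\pmod{p^j}$.

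\begin{lemma}\label{lem:nearflat}
Given a system over $R$ in which all but $O(k)$ equations are flat, we can find an assignment of cost at most $k$, if there is one, in time $O^*(\kappa^{O(k)})$.
\end{lemma}

\begin{lemma}\label{lem:guide}
Let a homogeneous system $H$, a set $T$ of variables and a vector $\ell\in\{0,\dots,d\}^T$ be given. In time $O^*(\kappa^{O(k)})$ we can list $2^{O(k)}$ assignments, called guides, each of cost at most $4k$ in $H$, with the following property. Suppose that $|Z|\le k$ and that $\eta,\gamma\in\Sol(H-Z)$ satisfy
\begin{equation}\label{eq:adequate}
v(\eta(x))=\ell_x\le v(\gamma(x))\qquad\text{for all }x\in T.
\end{equation}
Then there are a listed guide $g$ and some $\gamma'\in\Sol(H-Z)$ such that $\gamma'|_T=\gamma|_T$ and $\gamma'(x)\in g(x)R$ for every variable $x$.
\end{lemma}

A \emph{compression instance} is a system $S=H\cup W$ with $H$ homogeneous and $|W|=k+1$. Put $T=V(W)$. A vector $\ell$ is \emph{adequate} for $Z\subseteq S$ if \eqref{eq:adequate} holds for some $\eta\in\Sol(H-Z)$ and some $\gamma\in\Sol(S-Z)$. If $S-Z$ is consistent, then taking $\eta=\gamma$ shows that an adequate vector exists.

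\begin{lemma}\label{lem:levels}
Given a compression instance, we can list $2^{O(k^4\log k)}$ vectors in time $O^*(2^{O(k^4\log k)})$ such that the list contains an adequate vector for every $Z$ with $|Z|\le k$ and $S-Z$ consistent.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:single} and~\ref{thm:uniform}]
We solve the problem exactly modulo each of the $\omega(m)$ maximal prime powers dividing $m$. If one of these systems has no assignment of cost at most $k$, then neither does the input. Otherwise the Chinese Remainder Theorem combines the assignments into one of cost at most $\omega(m)k$.

Over $R$, we add the equations one at a time and maintain an assignment of cost at most $k$. When its cost becomes $k+1$, we translate the variables so that it is the zero assignment. The equations it satisfies are then homogeneous, so we have a compression instance $S=H\cup W$.

Guess $\ell$, either among all $(d+1)^{|T|}$ vectors or from Lemma~\ref{lem:levels}. Guess a guide $g$ from Lemma~\ref{lem:guide}, and substitute $x=g(x)x'$ for every variable. Each equation of $H$ satisfied by $g$ becomes flat, so at most $5k+1$ equations are not flat. Apply Lemma~\ref{lem:nearflat}. Any assignment it returns gives an assignment of the same cost to $S$.

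Conversely, suppose that $S-Z$ is consistent and $|Z|\le k$. Some branch has an adequate $\ell$ and the guide $g$ promised by Lemma~\ref{lem:guide}. The assignment $\gamma'$ satisfies $H-Z$. It also satisfies $W-Z$, because it agrees with $\gamma$ on $T$. Since $\gamma'$ is a pointwise multiple of $g$, the substituted system has an assignment of cost at most $k$, and this branch succeeds.

Trying all vectors $\ell$ takes time $O^*(((d+1)\kappa)^{O(k)})$, which is bounded by both $O^*(p^{O(dk)})$ and $O^*((kd)^{O(k)})$. Using Lemma~\ref{lem:levels} takes time $O^*(2^{O(k^4\log k)})$.
\end{proof}

\subsection{Solving Nearly Flat Systems}\label{sec:flat}

We first treat flat systems with prescribed values, and then show how to guess those values.

\subsubsection{Doubling a Minimum Cut}

\begin{lemma}\label{lem:chain}
Let $G$ be a multigraph whose minimum $(A,B)$-cut has size $\lambda\ge1$. In polynomial time we can partition $V(G)$ into $V_0,\dots,V_s$ so that the following hold, where $F$ is the set of edges between different parts.
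\begin{enumerate}
\item $|\delta(V_0\cup\dots\cup V_i)|\le2\lambda$ for every $i$.
\item $|\delta(X)\setminus F|+2|\delta(X)\cap F|\ge2\lambda$ for every $(A,B)$-cut $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute an inclusion-minimal edge set $F_0$ such that every $(A,B)$-cut has capacity at least $2\lambda$ when the edges of $F_0$ have capacity $2$ and the others have capacity $1$. Such a set exists because $E(G)$ qualifies, and it is nonempty. By minimality, each $e\in F_0$ leaves a cut $X_e$ of capacity exactly $2\lambda$.

Let $s=|F_0|$, and let $V_i$ consist of the vertices that lie outside exactly $i$ of the sets $X_e$. For $i<s$, the set $V_0\cup\dots\cup V_i$ is a union of intersections of the sets $X_e$. It is therefore a cut of minimum capacity, which proves the first claim.

A fixed maximum flow saturates, in the outward direction, every edge leaving a minimum cut. So if $e=xy\in F_0$ and $x\in X_e$, then every $X_f$ that contains $y$ also contains $x$. As $y\notin X_e$, the two ends lie in different parts. Hence $F_0\subseteq F$, which proves the second claim.
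\end{proof}

\begin{lemma}\label{lem:flat}
Let $G$ be a flat system, and let $\tau$ be a partial assignment with values in a given nonempty set $L\subseteq R$ of size $q$. Given $z\ge1$, we can compute in time $O^*(q^{O(z)})$ an $L$-valued extension of $\tau$ that has minimum cost among all $R$-valued extensions, provided that this minimum is at most $z$.
\end{lemma}
\begin{proof}
Values outside $L$ are never needed. To see this, map $a\in R$ to the element $b\in L$ that maximizes $v(a-b)$, breaking ties by a fixed order. Let $a\equiv a'\pmod{p^j}$. If their class modulo $p^j$ meets $L$, then both images lie in that class. Otherwise $v(a-b)=v(a'-b)$ for all $b\in L$, and the images coincide. So the map fixes $L$ and preserves every flat equation.

We \emph{prepare} a triple $(G,\tau,L)$ as follows. If $|L|=1$, the constant assignment solves it. Otherwise let $j$ be least such that $L$ meets two classes modulo $p^j$, and let $C$ be the intersection of $L$ with one of the classes it meets. Delete the equations of depth below $j$, which all $L$-valued assignments satisfy. The result is an \emph{instance} $I=(G,\tau,L,C)$, by which we mean that $\emptyset\ne C\subsetneq L$ and that an equation is violated whenever one end has a value in $C$ and the other has a value in $L\setminus C$.

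Let $A=\tau^{-1}(C)$ and $B=\tau^{-1}(L\setminus C)$. Let $\lambda(I)$ be the size of a minimum $(A,B)$-cut, and let $\opt(I)$ be the minimum cost of an extension. Then $\opt(I)\ge\lambda(I)$, so
\[
\mu(I):=2\opt(I)-\lambda(I)\ge\lambda(I)\ge0.
\]
We describe a recursive procedure with a budget $u$. It always returns an $L$-valued extension, and this extension is optimal if $\mu(I)\le u$. Initially $u=2z$. Write $\lambda=\lambda(I)$. If $\lambda>u$ or $G$ has no vertices, return any extension.

\emph{Case $\lambda=0$.} Let $G_1$ be the union of the components that meet $A$, and let $G_2$ be the rest. Prepare $G_1$ with value set $C$ and $G_2$ with value set $L\setminus C$, and solve both with budget $u$. This is correct by the first paragraph, since each new measure is at most $2\opt(I)=\mu(I)$.

\emph{Case $1\le\lambda\le u$.} Apply Lemma~\ref{lem:chain}. Let $\partial_i$ be the set of vertices of $V_i$ incident with $F$. An edge of $F$ at $V_i$ crosses the cut just before or just after $V_i$, so $|\partial_i|\le4\lambda$. For every $i$ and every $\sigma_i\colon\partial_i\to L$ compatible with $\tau$, solve
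\[
I_{i,\sigma_i}=(G[V_i],\ \tau|_{V_i}\cup\sigma_i,\ L,\ C)
\]
with budget $u-\lambda$. Then select one returned assignment per part so that the total cost in $G$ is minimum. This is a dynamic program over $i$. After $V_0,\dots,V_i$ have been processed, it remembers the values of the at most $2\lambda$ processed vertices that have an unprocessed neighbour. It takes time $O^*(q^{6\lambda})$.

For correctness, let the $\sigma_i$ be the restrictions of an optimal extension, and suppose that this extension violates $f$ edges of $F$. Then $\opt(I)=f+\sum_i\opt(I_{i,\sigma_i})$. Take a minimum cut in each $I_{i,\sigma_i}$. Their union is an $(A,B)$-cut, and every edge of $F$ leaving it is among the $f$ violated edges. By Lemma~\ref{lem:chain}, $\sum_i\lambda(I_{i,\sigma_i})+2f\ge2\lambda$. Therefore
\[
\sum_i\mu(I_{i,\sigma_i})\le2(\opt(I)-f)-(2\lambda-2f)=\mu(I)-\lambda.
\]
All terms are nonnegative. So if $\mu(I)\le u$, each is at most $u-\lambda$, and all these instances are solved optimally.

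Along a branch, the first case occurs at most $q$ times because the value set shrinks. The values $\lambda$ in the second case sum to at most $2z$. A given vertex is passed to at most one recursive call in the first case, and to at most $q^{4\lambda}$ calls in the second. It thus occurs in at most $(q+2z+1)q^{8z}$ calls, each of which does $O^*(q^{12z})$ work.
\end{proof}

\subsubsection{Guessing the Prescribed Values}

For Theorem~\ref{thm:single} we can simply try all values. The next two lemmas are needed when $R$ is large. In a flat system, let $D_{xy}$ be the largest $j\le d$ such that $x$ and $y$ are joined by a path of equations of depth at least $j$. Put $D_{xy}=0$ if there is no path.

\begin{lemma}\label{lem:tree}
For every flat system and every nonempty set $T$ of variables, there is a tree $K$ on $T$ such that $\tau\colon T\to R$ extends to a solution if and only if $v(\tau(x)-\tau(y))\ge D_{xy}$ for all $xy\in E(K)$.
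\end{lemma}
\begin{proof}
The conditions are clearly necessary. Let $K$ be a maximum spanning tree on $T$ for the weights $D_{xy}$. Every edge on the tree path from $x$ to $y$ has weight at least $D_{xy}$, so the conditions on $K$ imply those for all pairs in $T$. Give each variable $u$ the value $\tau(x)$, where $x\in T$ maximizes $D_{ux}$ and ties are broken by a fixed order. This extends $\tau$. Consider an equation of depth $j$ on $u$ and $w$, and let $x$ and $y$ be their respective choices. If $D_{ux}\ge j$, then $D_{wy}\ge j$ and hence $D_{xy}\ge j$. Otherwise $D_{ux'}=D_{wx'}$ for all $x'\in T$, so $x=y$. In both cases the equation holds.
\end{proof}

The next lemma handles congruences whose moduli are unknown. Its proof uses the basis exchange argument that underlies valuated matroids~\cite{dw}.

\begin{lemma}\label{lem:basis}
Let $f_1,\dots,f_N$ be affine forms on $R^r$ that include the $r$ coordinate forms. For $D\in\{0,\dots,d\}^N$, put
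\[
P(D)=\{a\in R^r: v(f_i(a))\ge D_i\text{ for all }i\}.
\]
In time $\binom Nr(N\log|R|)^{O(1)}$ we can list at most $\binom Nr$ points, and at most $N\binom Nr$ vectors $D'$ with $P(D')=\emptyset$, such that for every $D$ either $P(D)$ contains a listed point or some listed $D'$ satisfies $D'\le D$.
\end{lemma}
\begin{proof}
Lift the forms to integer forms, keeping the coordinate forms, and let $v_p$ be the $p$-adic valuation on $\QQ$. A \emph{basis} is a set $J$ of $r$ indices whose forms have independent linear parts over $\QQ$. Let $a_J\in\QQ^r$ be the common zero of these forms, and write
\begin{equation}\label{eq:expand}
f_j=f_j(a_J)+\sum_{i\in J}c_{ji}f_i.
\end{equation}
If $a_J$ is $p$-integral, list its reduction modulo $p^d$. For every $j$ with $e:=v_p(f_j(a_J))<\infty$, define $D'_j=e+1$ and $D'_i=e+1-v_p(c_{ji})$ for $i\in J$, and let the other entries be $0$. Raise negative entries, including $-\infty$, to $0$. List $D'$ if no entry exceeds $d$. Then $P(D')=\emptyset$: at an integer lift of one of its points, \eqref{eq:expand} would express $f_j(a_J)$ as a sum of terms of valuation above $e$.

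Given $D$, choose $J$ to minimize $v_p(\det J)-\sum_{i\in J}D_i$, where $\det J$ is the determinant of the linear parts. Replacing $i$ by $j$ multiplies this determinant by $\pm c_{ji}$, so $v_p(c_{ji})\ge D_j-D_i$. If $v_p(f_j(a_J))\ge D_j$ for all $j$, then $a_J$ is $p$-integral and its reduction lies in $P(D)$. Otherwise some $j$ has $e+1\le D_j$. Then $e+1-v_p(c_{ji})\le D_i$ for all $i\in J$, so the corresponding $D'$ is listed and satisfies $D'\le D$.
\end{proof}

\begin{lemma}\label{lem:values}
Let $S$ have $O(k)$ non-flat equations, and let $T$ be a nonempty set of $O(k)$ variables containing their variables. In time $O^*(\kappa^{O(k)})$ we can list $\kappa^{O(k)}$ maps $T\to R$ such that, whenever $S-Z$ is consistent, some listed map extends to a solution of $S-Z$.
\end{lemma}
\begin{proof}
If $p^d\le k+2$, list all maps. Otherwise guess the tree $K$ of Lemma~\ref{lem:tree} for the flat part of $S-Z$. Consider the forms $x-y$ for $xy\in E(K)$, the forms of the non-flat equations, and the coordinate forms. The restrictions to $T$ of the solutions of $S-Z$ form a set $P(D)$. Here tree edges have exponent $D_{xy}$, non-flat equations outside $Z$ have exponent $d$, and all other forms have exponent $0$. As $P(D)\ne\emptyset$, it contains a point listed by Lemma~\ref{lem:basis}. There are $k^{O(k)}$ trees and $2^{O(k)}$ points per tree.
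\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nearflat}]
Let $T$ be the set of variables of the non-flat equations. If $T$ is empty, a constant assignment has cost zero. Otherwise guess $\tau$ from Lemma~\ref{lem:values}, and extend it over the flat equations by Lemma~\ref{lem:flat} with $L=\tau(T)$. Note that $|L|=O(\kappa)$. If $|Z|\le k$ and $\tau$ extends to a solution of $S-Z$, then the computed extension has total cost at most $k$.
\end{proof}

\subsection{Computing Guides}\label{sec:guides}

A \emph{level system} consists of \emph{edges} $ax=by$ with $v(a)=v(b)<d$ and \emph{loops} $ax=0$ with $a\ne0$. A loop is regarded as having the single variable $x$. A \emph{frame} assigns a unit to every variable. A \emph{partial frame} assigns units and zeros, and its \emph{support} is the set of variables with nonzero value. A partial frame violates every loop in its support and every edge leaving its support.

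\begin{lemma}\label{lem:frame}
Given $z\le2k$ and a level system $\Gamma$ with $O(k)$ non-flat equations, we can find a frame of cost at most $z$, if there is one, in time $O^*(\kappa^{O(k)})$.
\end{lemma}
\begin{proof}
Let $T$ be the set of variables of the non-flat equations; we may assume that it is nonempty. Suppose that a frame violates exactly $Z$, where $|Z|\le z$. Then $\Gamma-Z$ has no loops. In each component of $\Gamma-Z$ that meets $T$, rescale the frame so that one variable of $T$ has value $1$. Guess the set of these variables and add the equation $x=1$ for each of them. With these equations, $\Gamma-Z$ is consistent and all its solutions are unit-valued on $T$. Hence Lemma~\ref{lem:values} lists a unit-valued $\tau$ that extends to a solution of $\Gamma-Z$. Apply Lemma~\ref{lem:flat} to the flat equations and each unit-valued listed $\tau$, with $L=\tau(T)$. All outputs are frames, and one has cost at most $z$ in $\Gamma$.
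\end{proof}

Call a partial frame \emph{rooted at $Q$} if its support $Y$ contains $Q$ and every component of $\Gamma[Y]$ meets $Q$.

\begin{lemma}\label{lem:cover}
Given a level system $\Gamma$, a set $Q$ of variables and $z\le2k$, we can list at most $2^{4z+1}$ partial frames of cost at most $2z$ in time $O^*(\kappa^{O(k)})$, such that the following holds. The support of every partial frame of cost at most $z$ rooted at $Q$ is contained in the support of a listed one.
\end{lemma}
\begin{proof}
We maintain a frame $h$, initially arbitrary. Call an equation \emph{bad} if $h$ violates it and \emph{good} otherwise. Form a graph from the edges of $\Gamma$ by adding a vertex $t$ and, for each bad equation, one edge from $t$ to a variable of that equation.

We build a search tree whose nodes are pairs $(A,B)$, with root $(Q,\{t\})$. A node is an \emph{overflow leaf} if its minimum $(A,B)$-cut has size above $2z$. Otherwise let $X$ be the largest minimum $(A,B)$-cut. If every neighbour of $X$ lies in $B$, the node is a \emph{closed leaf}. If not, choose a neighbour $w\notin X\cup B$ and create the children $(A\cup\{w\},B)$ and $(A,B\cup\{w\})$.

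In the second child, $X$ and the cut size are unchanged. In the first, the cut size increases, and the new largest minimum cut $X'$ contains $X$. Indeed, $|\delta(X\cap X')|\ge|\delta(X)|$, so submodularity gives $|\delta(X\cup X')|\le|\delta(X')|$. Thus every vertex added to $B$ remains a neighbour of the current cut. A branch therefore adds at most $2z$ vertices to $B$ and at most $2z+1$ to $A$, and there are at most $2^{4z+1}$ leaves.

At each overflow leaf we try to improve $h$. Compute $2z+1$ edge-disjoint paths from $A$ to $B$, each meeting $B$ only at its end. Consider each set $W'$ of $z+1$ bad equations whose edges to $t$ lie on these paths. Search for a frame that violates at most $z$ equations in the system consisting of $W'$ and all good equations. Lemma~\ref{lem:frame} does this, since the substitution $x=h(x)x'$ makes the good equations flat. Such a frame violates fewer equations of $\Gamma$ than $h$ does. If one is found, we replace $h$ by it and start again, which happens at most $|\Gamma|$ times.

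When no overflow leaf gives an improvement, we output $h\one_X$ for each closed leaf. This partial frame violates only edges leaving $X$ and bad equations inside $X$. Each of these accounts for its own edge of $\delta(X)$, so the cost is at most $2z$.

Now let $\eta$ be a partial frame of cost at most $z$ rooted at $Q$, with support $Y$. In the final tree, follow the branch on which $A\subseteq Y$ and $B\cap Y=\emptyset$. Suppose that it ends in an overflow leaf. At most $z$ of the paths use an edge of $\Gamma$ leaving $Y$. The others stay in $Y$ until they step to $t$. Hence some set $W'$ that we tried consists of equations with a variable in $Y$. Consider the frame equal to $\eta$ on $Y$ and to $h$ elsewhere. It satisfies every good equation disjoint from $Y$. It also satisfies every equation that meets $Y$ and is satisfied by $\eta$, since such an equation lies inside $Y$. So an improvement would have been found, a contradiction.

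The branch therefore ends in a closed leaf. There $X\supseteq Q$, and no neighbour of $X$ is in $Y$. Since $\eta$ is rooted at $Q$, we get $Y\subseteq X$.
\end{proof}

We now turn a homogeneous system $H$ into a level system $\widehat H$. The construction resembles the class assignment graph of~\cite{esa}, but has one vertex per valuation, so its size is polynomial in $\log|R|$. The variables are $x^{(s)}$ for $0\le s<d$. For each equation $e\colon ax=by$ and each $i$ with $\min\{v(a),v(b)\}\le i<d$, we include
\[
e^{(i)}\colon\qquad a\,p^{\,i-v(a)}\,x^{(i-v(a))}=b\,p^{\,i-v(b)}\,y^{(i-v(b))},
\]
where a side with a negative index is read as $0$. Every coefficient that appears has valuation $i$.

\begin{proof}[Proof of Lemma~\ref{lem:guide}]
Apply Lemma~\ref{lem:cover} to $\widehat H$ with $z=2k$ and $Q=\{x^{(\ell_x)}:x\in T,\ \ell_x<d\}$. For each listed partial frame $h$, output the guide $g(x)=p^sh(x^{(s)})$, where $s$ is least with $h(x^{(s)})\ne0$. If there is no such $s$, put $g(x)=0$.

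Suppose that $g$ violates $e\colon ax=by$, and let $i=\min\{v(ag(x)),v(bg(y))\}<d$. Under $h$, the left side of $e^{(i)}$ equals $ag(x)$ if this has valuation $i$, and equals $0$ otherwise. The same holds on the right. So $h$ violates $e^{(i)}$, and $g$ has cost at most $4k$.

Given $\eta$ as in the lemma, define a partial frame $\widehat\eta$ as follows. If $s=v(\eta(x))<d$, let $\widehat\eta(x^{(s)})$ be a unit with $\eta(x)=p^s\widehat\eta(x^{(s)})$. All other values are $0$. Under $\widehat\eta$, the left side of any $e^{(i)}$ equals $a\eta(x)$ if this has valuation $i$, and $0$ otherwise, and likewise on the right. Hence $\eta$ satisfies $e$ if and only if $\widehat\eta$ satisfies all $e^{(i)}$, and at most two of the $e^{(i)}$ can be violated. So $\widehat\eta$ has cost at most $2k$.

Set $\widehat\eta$ to zero on those components of its support that miss $Q$. This creates no new violation. The result is rooted at $Q$ and corresponds in the same way to some $\eta'\in\Sol(H-Z)$ with $\eta'|_T=\eta|_T$. By Lemma~\ref{lem:cover}, some guide satisfies $v(g(x))\le v(\eta'(x))$ for all $x$. Finally, let $U=\{x:v(\gamma(x))<v(\eta'(x))\}$, which is disjoint from $T$. By Lemma~\ref{lem:select}, $\gamma'=\gamma-\gamma\one_U$ has the required properties.
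\end{proof}

This completes the proof of Theorem~\ref{thm:single} and of the first bound in Theorem~\ref{thm:uniform}.

\subsection{Finding Adequate Vectors}\label{sec:levels}

Fix a compression instance $S=H\cup W$, with $T=V(W)$ and $r=|T|\le2k+2$. For the analysis, fix $Z$ with $|Z|\le k$ and $S-Z$ consistent. Write $\cM=\Sol(H-Z)$ and $\cA=\Sol(S-Z)$, so that $\cA\subseteq\cM$. For $\eta\in\cM$, let
\[
\bx(\eta)=\prod_{x\in T}\eta(x)R\subseteq R^T.
\]
The valuations of $\eta|_T$ form an adequate vector if $\bx(\eta)$ meets $\cA|_T$. We show how to enlarge a box, and how to exclude a box that misses $\cA|_T$.

\begin{lemma}\label{lem:extend}
Given $x\in T$ and $c\in R$, we can list $k^{O(k)}$ vectors in time $O^*(k^{O(k)})$ such that, if some element of $\cM|_T$ has value $c$ at $x$, then the list contains such an element.
\end{lemma}
\begin{proof}
Guess a guide $g$ from Lemma~\ref{lem:guide}, applied to the set $\{x\}$ with $\ell_x=v(c)$. Add the equation $x=c$ to $H$ and substitute $y=g(y)y'$ for all variables $y$. For a suitable guide, this system is consistent after deleting $Z$. It has at most $4k+1$ non-flat equations. Apply Lemma~\ref{lem:values} to their variables together with $T$, multiply the listed maps by $g$, and restrict them to $T$.
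\end{proof}

\subsubsection{Excluding a Box}

A \emph{unit system} consists of equations $ax=by$ in which $a$ and $b$ are units. A path from $x$ to $y$ in such a system implies an equation $x=\theta y$, and we call the unit $\theta$ its \emph{gain}. The next lemma guesses a valid equation of this form without finding a path that avoids the deleted equations.

\begin{lemma}\label{lem:gain}
Given a unit system $G$, variables $x,y$ and $z\le2k$, we can list $2^{O(k^2\log k)}$ units in time $O^*(2^{O(k^2\log k)})$ with the following property. Let $Z'\subseteq G$. Suppose that $x$ and $y$ lie in one component $Y$ of $G-Z'$, and that the edges of $Z'$ have at most $z$ ends in $Y$, counted with multiplicity. Then some listed $\theta$ satisfies $\psi(x)=\theta\psi(y)$ for all $\psi\in\Sol(G-Z')$.
\end{lemma}
\begin{proof}
We use recursion on $z$. List the gain of one $x$--$y$ path in $G$, if there is one. This suffices for $z=0$, so assume $z\ge1$.

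For $0\le s<d$, multiplying all equations by $p^s$ gives a level system $p^sG$. Apply Lemma~\ref{lem:cover} to it with $Q=\{x\}$ and budget $z$. Choose the least $s$ for which some listed partial frame $h$, with support $X$, has $x$ and $y$ in one component of $G[X]$. Fix such an $h$, and list the gain of one $x$--$y$ path $P$ in $G[X]$. If there is no such $s$, stop.

Each $\psi\in\Sol(G-Z')$ has constant valuation on $Y$. Let $s^*$ be the least such valuation. If $s^*=d$, every unit works. Otherwise, take a solution of valuation $s^*$ on $Y$, divide its values on $Y$ by $p^{s^*}$, and extend by zero. This is a partial frame of $p^{s^*}G$ of cost at most $z$ rooted at $\{x\}$. Hence $s$ exists and $s\le s^*$.

If $P$ avoids $Z'$, we are done. Otherwise the first edge of $Z'$ on $P$ lies in $G[X]$ and has an end in $Y$. Let $G'=G-E(G[X])$. Let $K$ consist of $x$, $y$ and the ends in $X$ of the equations of $p^sG$ violated by $h$. Then $|K|\le4z+2$, and $K$ contains every vertex of $X$ incident with an edge of $G'$. An $x$--$y$ path in $G-Z'$ therefore splits into steps between vertices of $K$, each avoiding $Z'$ and of one of three types:
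\begin{enumerate}
\item a single edge of $G[X]$ that $h$ violates in $p^sG$;
\item a path in $G[X]$ whose edges $h$ satisfies in $p^sG$;
\item a path in $G'$.
\end{enumerate}
Take a shortest sequence of such steps from $x$ to $y$. Its step endpoints are distinct, and its steps of type 3 lie in distinct components of $G'-Z'$. These components are contained in $Y$. If $z_i$ counts the ends of edges of $Z'\cap G'$ in the $i$th component, then $\sum_iz_i\le z-1$.

Guess the endpoints and types of the steps, the edges of type 1, and the numbers $z_i$. There are $(z+2)^{O(z)}$ possibilities. For a step from $u$ to $w$, we obtain a unit $\theta$ with $\psi(u)=\theta\psi(w)$ for all $\psi\in\Sol(G-Z')$, as follows. For type 1, use the gain of the edge. For type 2, use $h(u)/h(w)$. This is congruent to the gain of the path modulo $p^{d-s}$, which suffices because $v(\psi(w))\ge s^*\ge s$. For type 3, guess the unit by recursion on $(G',u,w,z_i)$. List the product of these units.

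The maximum list size satisfies $N(0)\le1$ and $N(z)\le(z+2)^{cz}\max\prod_iN(z_i)$ for a constant $c$. Since $z+\sum_iz_i^2\le z^2$, induction gives $N(z)\le(z+2)^{cz^2}$. A call makes $O(z^3)$ distinct recursive calls, all with smaller budget, and the time bound follows.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\eta|_T$ be given, where $\eta\in\cM$ and $\bx(\eta)\cap\cA|_T=\emptyset$. In time $O^*(2^{O(k^3\log k)})$ we can list $2^{O(k^3\log k)}$ systems of $O(k)$ equations on $T$, one of which holds on all of $\cA|_T$ and has no solution in $\bx(\eta)$.
\end{lemma}
\begin{proof}
For the analysis, substitute $x=\eta(x)x'$ in $S-Z$. The resulting system is inconsistent, and $H-Z$ has become flat. Guess the tree $K$ of Lemma~\ref{lem:tree} for this flat system. Consider the forms $x'-y'$ for $xy\in E(K)$, the substituted forms of $W$, and the coordinate forms. All of them can be computed from $K$ and $\eta|_T$. With the exponents $D$ used in the proof of Lemma~\ref{lem:values}, we have $P(D)=\emptyset$. By Lemma~\ref{lem:basis} we can guess, among $2^{O(k)}$ candidates, a vector $D'\le D$ with $P(D')=\emptyset$.

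For each nontrivial condition of $P(D')$, we produce an equation that holds on $\cA$ and turns into that condition under the substitution. These equations form the required system. For an equation $f=0$ of $W$ with exponent $j\ge1$ in $D'$, we use $p^{d-j}f=0$. This holds on $\cA$, because $D'\le D$ implies that the equation is not in $Z$.

Now let $xy\in E(K)$ have exponent $j\ge1$ in $D'$. We build a unit system $G$ on the variables of $\widehat H$. For each edge $e^{(i)}$ of $\widehat H$, where $e$ is $au=bw$, include
\[
a_0\,u^{(i-v(a))}=b_0\,w^{(i-v(b))},
\]
where $a=p^{v(a)}a_0$ and $b=p^{v(b)}b_0$ with $a_0,b_0$ units. Let $Z'$ consist of the edges that come from $Z$. For every $\gamma\in\cM$, the assignment
\[
\psi_\gamma(u^{(s)})=p^{d-1-s}\gamma(u)
\]
solves $G-Z'$, as one sees by multiplying $e$ by $p^{d-1-i}$.

Put $s_u=v(\eta(u))+j-1$. Since $j\le D_{xy}$, there is an $x$--$y$ path in $H-Z$ whose equations $au=bw$ all satisfy $v(a\eta(u))\le d-j$. Taking $i=v(a\eta(u))+j-1$ for each of them lifts it to a path from $x^{(s_x)}$ to $y^{(s_y)}$ in $G-Z'$. On the component $Y$ containing this path, $\psi_\eta$ has valuation $d-j<d$. Hence $u^{(s)}\in Y$ implies $s=s_u$. So $Y$ contains at most one copy of each variable, and $Z'$ has at most $2k$ ends in $Y$. By Lemma~\ref{lem:gain} we can guess a unit $\theta$ such that
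\[
p^{d-1-s_x}\,x=\theta\,p^{d-1-s_y}\,y
\]
holds on all of $\cM$. In particular it holds for $\eta$, and both sides then have valuation $d-j$. The substitution therefore turns it into $x'\equiv y'\pmod{p^j}$, as required.

There are fewer than $r$ tree edges, with $2^{O(k^2\log k)}$ guesses for each.
\end{proof}

\subsubsection{Bounding the Number of Rounds}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
On a correct branch, round $i$ starts with the restriction to $T$ of some $\eta_i\in\cM$, a system $E_i$ on $T$ that holds on $\cA|_T$, and a point $a_i\in\bx(\eta_i)\cap\Sol(E_i)$. Initially $\eta_1=0$, $a_1=0$ and $E_1$ is empty. For $i=1,\dots,r+1$ we do the following.
\begin{enumerate}
\item Output the vector of valuations of $\eta_i|_T$.
\item Guess a system from Lemma~\ref{lem:separate} for $\eta_i|_T$, and add it to $E_i$ to obtain $E_{i+1}$.
\item Guess a point $a_{i+1}$ in $\Sol(E_{i+1})\cap\prod_{x\in T}\cM|_x$.
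\item For each $x\in T$, use Lemma~\ref{lem:extend} to guess an element of $\cM|_T$ with value $a_{i+1}(x)$ at $x$. Join these with $\eta_i|_T$ to obtain $\eta_{i+1}|_T$.
\end{enumerate}
The set in step 3 contains $\cA|_T$, so it is nonempty. Each projection $\cM|_x$ is an ideal of $R$, so the set has the form $P(D)$ for $O(k^2)$ known forms in $r$ variables. Lemma~\ref{lem:basis} thus provides $k^{O(k)}$ candidates for $a_{i+1}$. Each round has $2^{O(k^3\log k)}$ branches, which gives the stated size and time.

Suppose that no output is adequate for $Z$. Then the hypothesis of Lemma~\ref{lem:separate} holds in every round of a correct branch. On this branch the boxes increase, the sets $\Sol(E_i)$ decrease, and
\begin{equation}\label{eq:stair}
\bx(\eta_j)\cap\Sol(E_{j+1})=\emptyset\qquad(1\le j\le r+1).
\end{equation}
Lift $a_1,\dots,a_{r+2}$ to $\ZZ^r$. The lifts are affinely dependent, so there are integers $c_i$ with greatest common divisor $1$ such that $\sum_ic_i=0$ and $\sum_ic_ia_i=0$. Not all $c_i$ are divisible by $p$. Hence some partial sum $\sigma=c_1+\dots+c_j$ with $1\le j\le r+1$ is a unit of $R$. In $R^T$ we have
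\[
\sigma^{-1}\sum_{i\le j}c_ia_i=-\sigma^{-1}\sum_{i>j}c_ia_i,
\]
and on each side the coefficients sum to $1$. The left side lies in $\bx(\eta_j)$ and the right side lies in $\Sol(E_{j+1})$. This contradicts \eqref{eq:stair}.
\end{proof}

\section{Hardness of Subexponential Approximation}

In this section $m$ is fixed, $\omega=\omega(m)$, and $q_1,\dots,q_\omega$ are the maximal prime powers dividing $m$. A \emph{crisp} equation stands for $\omega k+1$ copies of an equation, and a \emph{soft} one for a single copy. We use the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{kst}: for fixed $h$, a bipartite graph with $N$ vertices on each side and no $K_{h,h}$ has $O(N^{2-1/h})$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The standard reduction to \textsc{NAE-3-Sat} doubles the number of clauses and loses a factor of two in the gap. So let $\varphi$ be a not-all-equal formula with $n$ clauses. In the \emph{yes-case} it is satisfiable. In the \emph{no-case} every assignment falsifies at least $\eps n$ clauses.

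Introduce a variable for each literal, with crisp equations $x+\bar x=1$. For each clause $(y_1,y_2,y_3)$, add the nine soft equations $y_i=0$, $y_i=1$ and $y_i+y_j=1$ ($i<j$). Modulo any integer $q\ge2$, at least four of them are violated. Exactly four are violated if and only if the three values lie in $\{0,1\}$ and are not all equal. Indeed, the unary equations cost three plus the number of values outside $\{0,1\}$, and the three binary equations together force all values to be equal. Thus the optimum is $4n$ in the yes-case. In the no-case it is at least $(4+\eps)n$ modulo every $q_i$. If $\omega=1$, taking $k=4n$ proves the theorem, even without a gap.

Let $\omega\ge2$. Choose constants in the following order: a large integer $g$; an integer $h$ with $(1-1/g)^h<\eps/4$; a real $\beta>0$ with $(1-\omega^2\beta)(4+\eps)>4$; and an integer $N$ such that $K_{h,h}$-free bipartite graphs with $N$ vertices on each side have at most $\beta N^2$ edges. Distribute the clauses evenly over $[g]^N$, and let $\varphi_j$ consist of those whose $j$th coordinate is $1$. Each $\varphi_j$ has $n/g+O(1)$ clauses. For large $n$, any $h$ of these subformulas together miss fewer than $\eps n/2$ clauses.

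Consider two sequences $(\alpha_j)_{j\in[N]}$ and $(\alpha'_j)_{j\in[N]}$, where $\alpha_j$ and $\alpha'_j$ are satisfying assignments to the variables of $\varphi_j$. In the no-case, at most $\beta N^2$ pairs $(\alpha_j,\alpha'_{j'})$ are compatible. Otherwise the compatible pairs contain a $K_{h,h}$. This defines a unique value for each variable occurring on both of its sides, and those values satisfy more than $(1-\eps)n$ clauses.

Using crisp equations and fresh variables $s,t$, write each soft equation as $s=t$, and replace it by the following gadget. For each $J\in[N]^\omega$ and each satisfying assignment $\sigma$ of $\varphi_{J_1}\wedge\dots\wedge\varphi_{J_\omega}$, create a soft equality $e_{J,\sigma}$ between two fresh variables. A crisp equation $(m/q_i)(u-w)=0$ identifies $u$ and $w$ modulo $q_i$ only. For each $i$, use such equations to arrange the $e_{J,\sigma}$ into a series-parallel network from $s$ to $t$. From the outside in, the network is composed
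\begin{enumerate}
\item in parallel, over $j\in[N]$;
\item in series, over the satisfying assignments $\alpha$ of $\varphi_j$;
\item in parallel, over the tuples $J$ with $J_i=j$;
\item in series, over the $e_{J,\sigma}$ for which $\sigma$ extends $\alpha$.
\end{enumerate}
An empty series composition identifies its two ends. Put $k=4nN^\omega$.

In the yes-case, fix a satisfying assignment of $\varphi$. In each of the $4n$ gadgets with $s\ne t$, delete the $N^\omega$ equations $e_{J,\sigma}$ for which $\sigma$ is a restriction of this assignment. This separates $s$ from $t$ in all $\omega$ networks. The remaining system is consistent modulo each $q_i$, and hence modulo $m$.

In the no-case, take an assignment that satisfies the crisp equations. For one gadget, let $I=\{i:s\not\equiv t\pmod{q_i}\}$. For each $i\in I$ and each $j$, some block in the series composition of step 2 has ends that differ modulo $q_i$. Let $\alpha_{i,j}$ be its index. Then for each $J$, some $e_{J,\sigma}$ with $\sigma$ extending $\alpha_{i,J_i}$ is violated. For all but at most $\omega^2\beta N^\omega$ tuples $J$, the assignments $\alpha_{i,J_i}$ with $i\in I$ are pairwise incompatible, so these $|I|$ equations are distinct. The numbers $|I|$ sum to at least $\omega(4+\eps)n$ over all gadgets. The cost is therefore at least
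\[
(1-\omega^2\beta)N^\omega\cdot\omega(4+\eps)n>\omega k.
\]

A factor-$\omega$ algorithm thus distinguishes the two cases. We have $k=O(n)$, and the instance is built in time $2^{O(\omega n/g)}n^{O(1)}$. The total time is $2^{o(n)+O(\omega n/g)}$, which is $O(2^{\eps'n})$ for sufficiently large $g$.
\end{proof}

\section{Concluding remarks}

Factor $\omega(m)$ is attainable in single-exponential time for every fixed modulus, and in FPT time when the modulus is part of the input. The natural common strengthening is a running time of $O^*(c^k)$ for an absolute constant $c$, and we have not proved this. Three steps exceed that bound. Lemma~\ref{lem:flat} may have $\Theta(k)$ values to choose from, Lemma~\ref{lem:values} guesses a tree, and Lemma~\ref{lem:levels} repeats its guesses in every round. Only the last of these prevents a bound of $O^*(2^{O(k\log k)})$. It would suffice to list $k^{O(k)}$ candidates for an adequate vector within that time.

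\begin{thebibliography}{99}
\small
\bibitem{as} F.~Alpay and L.~Sar{\i}o\u{g}lu. Coordinatewise balanced covering for linear gain graphs, with an application to coset-list Min-2-Lin over powers of two. arXiv:2604.18661, 2026.
\bibitem{cck} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai and L.~Trevisan. From Gap-ETH to FPT-inapproximability: Clique, Dominating Set, and more. FOCS 2017. arXiv:1708.04218.
\bibitem{cll} J.~Chen, Y.~Liu and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55, 2009.
\bibitem{soda} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om. Almost consistent systems of linear equations. SODA 2023. arXiv:2208.02732.
\bibitem{esa} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om. Parameterized approximability for modular linear equations. ESA 2025. arXiv:2509.04976.
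\bibitem{opt} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om. Optimal FPT-approximability for modular linear equations. arXiv:2604.10369, 2026.
\bibitem{dm} I.~Dinur and P.~Manurangsi. ETH-hardness of approximating 2-CSPs and Directed Steiner Network. ITCS 2018.
\bibitem{dw} A.~Dress and W.~Wenzel. Valuated matroids. \emph{Adv. Math.} 93, 1992.
\bibitem{iwy} Y.~Iwata, M.~Wahlstr\"om and Y.~Yoshida. Half-integrality, LP-branching, and FPT algorithms. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{flow} E.~J. Kim, S.~Kratsch, M.~Pilipczuk and M.~Wahlstr\"om. Flow-augmentation II: Undirected graphs. arXiv:2007.09018.
\bibitem{kst} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3, 1954.
\bibitem{marx} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351, 2006.
\bibitem{mor} D.~Marx, B.~O'Sullivan and I.~Razgon. Finding small separators in linear time via treewidth reduction. \emph{ACM Trans. Algorithms} 9, 2013.
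\bibitem{rsv} B.~Reed, K.~Smith and A.~Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.} 32, 2004.
\end{thebibliography}

\end{document}
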